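\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Residue and Willmore formulas for the energy]{Short proofs of the residue and Willmore formulas for the energy of twistor sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Heller and R\"oser identified the energy of a holomorphic section of the Deligne--Hitchin moduli space with a residue of Hitchin's meromorphic connection and, for certain real sections, with a Willmore energy plus a degree. We give short proofs of both formulas. The first, valid for hyper-K\"ahler manifolds with a rotating circle action, follows from Liouville's theorem and one exterior derivative. The second follows from the analytic continuation of a $2\times2$ gauge transformation.
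\end{abstract}

\maketitle

\section*{Introduction}

The Deligne--Hitchin moduli space of a compact Riemann surface $\Sigma$ describes the twistor space of Hitchin's self-duality equations in terms of $\lambda$-connections \cite{Hi87,Si}. Its twistor lines correspond to equivariant harmonic maps, but it has other real holomorphic sections as well \cite{BHR,HH}. To tell these apart, Beck, Heller and R\"oser \cite{BeHR} extended the harmonic map energy to a functional $\mathcal E$ on sections. Their main results are two interpretations of it,
\[
\mathcal E(s)=\tfrac{i}{2\pi}\res(s)\qquad\text{and}\qquad
\mathcal E(s)=\tfrac1{4\pi}\mathcal W(f)+\deg L .
\]
The purpose of this note is to prove both directly and in the same generality.

In the first formula, $\res(s)$ is the residue along $s$ of Hitchin's meromorphic connection \cite{Hi13} on Haydys' hyperholomorphic line bundle \cite{Ha}. The formula is a special case of a theorem on hyper-K\"ahler manifolds with a rotating circle action \cite[Theorem 3.9, Corollary 3.11]{BeHR}. The proof given there uses long exact cohomology sequences, a vanishing theorem and the Dolbeault operator of the twisted cotangent bundle of the twistor space. We use instead that the connection form is a Laurent polynomial in $\lambda$, by Liouville's theorem. One exterior derivative then yields the existence of the connection, its uniqueness up to a constant, and its residue (Theorem \ref{thm:res}, Corollary \ref{cor:energy}). The same identity shows that the residue is a moment map on other components of real sections (Theorem \ref{thm:moment}).

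The connection form that we arrive at is not new. Its polar part is that of \cite[Lemma 8]{Hi13} and \cite[Lemma 3.7]{BeHR}, and related local descriptions appear in \cite{Ko,Io}. The closest later work is \cite{BBHR}. There the connection is recovered by adding a meromorphic form to the Atiyah--Ward connection over the space of sections, and the moment map property is proved on that space. Our argument needs neither that space nor the Atiyah--Ward transform to obtain the connection and its residue.

The second formula \cite[Theorem 4.5]{BeHR} concerns the sections of L.~Heller and S.~Heller \cite{HH}. These define minimal surfaces in hyperbolic space which cross the sphere at infinity and form a Willmore surface $f$. The difficulty is that the gauge transformation relating the section to the surface is singular along the crossing curve. As in \cite{BeHR}, we first pass to the dual family of connections. The regularity of dual solutions across such curves is also the subject of \cite{HSW}. In \cite{BeHR} the dual family is then compared with the $\mathrm{SO}(5,\C)$-family of $f$ by means of moving frames. We stay in rank two and compare it with Uhlenbeck's family \cite{Uh} of the unit normal of $f$. A gauge transformation between the two, given on one small disc, extends to the universal cover and descends to $\Sigma$ (Lemma \ref{lem:cont}). No analysis at the crossing curve is required.

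Section \ref{sec:energy} recalls the energy, Section \ref{sec:res} proves the residue formula, and Section \ref{sec:will} proves the Willmore formula. No result of \cite{BeHR} is assumed, and references to it follow the arXiv numbering. We do not reprove the applications in \cite[\S5]{BeHR}, which combine the Willmore formula with further input such as the existence theorem of \cite{HH}.

\section{Sections and their energy}\label{sec:energy}

Let $\Sigma$ be a compact connected Riemann surface. We write $\xi''$ for the $(0,1)$-part of a $1$-form $\xi$, and $b^\dagger$ for the conjugate transpose of a matrix $b$. A \emph{family} on $\Sigma$, or on its universal cover $\tilde\Sigma$, is an $\mathfrak{sl}(n,\C)$-valued $1$-form
\[
\xi=\lambda^{-1}\xi_{-1}+\xi_0+\lambda\xi_1+\dots,\qquad d\xi+\xi\wedge\xi=0,\qquad \xi_{-1}''=0,
\]
depending holomorphically on $\lambda$ in a punctured disc. Its Higgs field is $\Phi=\xi_{-1}$. The $\lambda^{-1}$-term of the flatness equation says that $\Phi$ is holomorphic for $\bar\partial_0=\bar\partial+\xi_0''$.

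A \emph{gauge} is a $\mathrm{GL}(n,\C)$-valued function $b$, holomorphic in $\lambda$, whose determinant depends only on $\lambda$. It acts by $\xi.b=b^{-1}\xi b+b^{-1}db$. It is \emph{positive} if it extends holomorphically and invertibly to $\lambda=0$. The energy of a family on $\Sigma$ is
\[
E(\xi)=\frac1{2\pi i}\int_\Sigma\tr(\xi_{-1}\wedge\xi_1).
\]

\begin{lemma}\label{lem:inv}
If $b$ is a positive gauge on $\Sigma$, then $E(\xi.b)=E(\xi)$.
\end{lemma}

\begin{proof}
A gauge independent of $\lambda$ conjugates $\xi_{\pm1}$. A gauge $1+\lambda b_1+\dots$ fixes $\Phi$ and adds $\bar\partial_0b_1$ to $\xi_1''$. Since $\bar\partial_0\Phi=0$, the form $\tr(\Phi\wedge\bar\partial_0b_1)$ is exact.
\end{proof}

Let $s$ be a holomorphic section of the $\SL(n,\C)$ Deligne--Hitchin moduli space, defined near $\lambda=0$, with $s(0)$ stable. Then $s$ is represented by the flat connections $d+\xi$ of a family, called a \emph{lift} of $s$, which is unique up to positive gauge near $\lambda=0$. Its \emph{energy} is $\mathcal E(s)=E(\xi)$. Lifts over all of $\C^*$ are constructed in \cite[Lemma 2.2]{BHR} in the class $C^k$, for any given $k\ge2$. Accordingly, ``smooth on $\Sigma$'' may be read below as $C^k$ with $k$ large.

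\section{The energy as a residue}\label{sec:res}

Let $(M;\langle\cdot,\cdot\rangle,I_1,I_2,I_3)$ be a connected hyper-K\"ahler manifold, with $\omega_j=\langle I_j\cdot,\cdot\rangle$ and $\omega_\C=\omega_2+i\omega_3$. Let $X$ generate an isometric circle action which is \emph{rotating} and has a moment map $\mu\colon M\to i\R$, that is,
\begin{equation}\label{eq:rot}
\mathcal L_X\omega_\C=i\omega_\C,\qquad \iota_X\omega_1=i\,d\mu .
\end{equation}
The function $\mu$ exists, for instance, if the action preserves $\omega_1$ and $H^1(M,\C)=0$.

The twistor space is $Z=M\times\C P^1$, and $s_m(\lambda)=(m,\lambda)$ is the twistor line of $m\in M$. We use the following facts from \cite[\S3(F)]{HKLR}. The fibre over $\lambda$ carries a complex structure $J_\lambda$, with $J_0=I_1$ and $J_{-1/\bar\lambda}=-J_\lambda$. The form
\[
\Omega=\frac1{2i\lambda}\,\omega_\C+\omega_1+\frac{\lambda}{2i}\,\bar\omega_\C
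\]
has type $(2,0)$ on $M\times\C^*$. In particular, its contraction with any vector has type $(1,0)$.

\subsection{Meromorphic connections}

If a connection on a line bundle is $d-i\theta$ in a local frame, we call $\theta$ its \emph{potential} and $d\theta$ its \emph{curvature}. Put $X^\flat=\langle X,\cdot\rangle$. By Haydys' theorem \cite{Ha}, the form
\[
\omega_1+i\,dd_1^c\mu=\omega_1-dX^\flat\qquad(d^c_ju=-du\circ I_j)
\]
has type $(1,1)$ for every $J_\lambda$. Assume that $[\omega_1/2\pi]$ is integral. Fix a line bundle on $M$ with a unitary connection of this curvature, and denote its local potentials by $\theta_M$. Its pull-back $L_Z$ to $Z$ is a holomorphic line bundle, whose Dolbeault operator is the $(0,1)$-part of the pulled-back connection.

Thus, in a frame pulled back from $M$, a potential $\Theta$ defines a holomorphic connection on $L_Z$ exactly when
\begin{equation}\label{eq:hol}
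\Theta-\theta_M\text{ has type }(1,0)\quad\text{and}\quad d\Theta\text{ has type }(2,0).
\end{equation}
A holomorphic connection over $M\times\C^*$ has simple poles along the fibres over $0$ and $\infty$ when $\lambda\Theta$ and $\lambda^{-1}\Theta$ extend smoothly across these respective fibres. This condition, and the values on those fibres, do not depend on the frame, because a change of frame adds a smooth form to $\Theta$.

\begin{definition}
Such a connection is \emph{of Hitchin type} if, on vectors tangent to $M$,
\begin{equation}\label{eq:polar}
(\lambda\Theta)|_{\lambda=0}=-\tfrac12\iota_X\omega_\C,\qquad
(\lambda^{-1}\Theta)|_{\lambda=\infty}=\tfrac12\iota_X\bar\omega_\C .
\end{equation}
Its \emph{residue} along a holomorphic section $s$ defined near $0$ is
\[
\res(s)=(\lambda\Theta)(\dot s(0)),\qquad \dot s=s_*\partial_\lambda .
\]
\end{definition}

In a holomorphic frame, $\res(s)$ is the usual residue of $s^*\Theta$. The two conditions in \eqref{eq:polar} are exchanged by the real structure $(m,\lambda)\mapsto(m,-1/\bar\lambda)$. They are the polar conditions which single out the connections $\nabla_\varphi$ of \cite[\S3.1]{BeHR}.

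\subsection{The residue formula}

Put $\sigma=\tfrac12\iota_X(\lambda\bar\omega_\C-\lambda^{-1}\omega_\C)$.

\begin{theorem}\label{thm:res}
The connections of Hitchin type on $L_Z$ are exactly those with potentials
\begin{equation}\label{eq:Theta}
\Theta=\theta_M+X^\flat+\sigma+(\mu+c)\frac{d\lambda}{\lambda},\qquad c\in\C .
\end{equation}
Their curvature is $R=\Omega+i\frac{d\lambda}\lambda\wedge\iota_X\Omega$. For every local holomorphic section $s$ with $s(0)=(m,0)$,
\begin{equation}\label{eq:res}
\res(s)=-\tfrac12\,\omega_\C\big(X,\dot s(0)-\dot s_m(0)\big)+\mu(m)+c .
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta$ be a $1$-form and $r$ a function on an open subset of $M$. By \eqref{eq:rot}, the exterior derivative of $\sigma$ along $M$ is $\Omega-\omega_1$, and $\lambda\partial_\lambda\sigma=i\,\iota_X\Omega+d\mu$. Hence
\begin{equation}\label{eq:key}
d\Big(\theta+\sigma+r\frac{d\lambda}\lambda\Big)=R+(d\theta-\omega_1)+d(r-\mu)\wedge\frac{d\lambda}\lambda .
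\end{equation}
The form $R$ has type $(2,0)$. Since $\iota_{I_1X}\omega_\C=i\,\iota_X\omega_\C$, we have $X^\flat+\sigma=-\iota_{I_1X}\Omega$, which has type $(1,0)$. As $d(\theta_M+X^\flat)=\omega_1$, the potential \eqref{eq:Theta} has curvature $R$ and satisfies \eqref{eq:hol}. It visibly has simple poles and satisfies \eqref{eq:polar}.

Conversely, let $\Theta$ be the potential of a connection of Hitchin type, in a frame pulled back from $M$. By \eqref{eq:hol}, neither $\Theta$ nor $d\Theta$ involves $d\bar\lambda$. We can therefore write $\Theta=\theta+\sigma+r\,d\lambda/\lambda$, where the covector $\theta$ and the number $r$ depend holomorphically on $\lambda\in\C^*$ at each point of $M$. The poles are simple and \eqref{eq:polar} holds, so $\theta$ and $r$ are bounded at $0$ and $\infty$. By Liouville's theorem they do not depend on $\lambda$.

Now \eqref{eq:hol} shows that $\theta-\theta_M-X^\flat$ has type $(1,0)$ for every $J_\lambda$, $\lambda\in\C^*$. Contracting \eqref{eq:key} with $\partial_\lambda$ shows the same for $d(r-\mu)$. A form of type $(1,0)$ for both $J_\lambda$ and $-J_\lambda$ is zero. Since $r$ does not depend on the frame and $M$ is connected, this proves \eqref{eq:Theta}.

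Finally, at $(m,0)$ we have $\lambda\Theta=-\frac12\iota_X\omega_\C+(\mu+c)\,d\lambda$. Here $\dot s_m(0)=\partial_\lambda$, and $\dot s(0)-\dot s_m(0)$ is tangent to $M$. This gives \eqref{eq:res}.
\end{proof}

From now on $c=0$, which gives the connection called $\nabla_\psi$ in \cite{BeHR}.

\begin{remark}
Integrality serves only to produce $L_Z$. The potentials \eqref{eq:Theta} exist over small open subsets of $M$ in any case, and they define the same residue on overlaps. Rescaling the metric rescales the residue by the same factor. Below we normalise the metric as in \cite{BeHR}.
\end{remark}

\subsection{The Deligne--Hitchin case}

Let $M$ be the moduli space of stable $\SL(n,\C)$-Higgs bundles on $\Sigma$. Its twistor space is the stable locus of the Deligne--Hitchin moduli space \cite{Hi87,Si}. The twistor line of a solution $(d+A,\Phi)$ of the self-duality equations has the lift $\lambda^{-1}\Phi+A+\lambda\Phi^\dagger$. A tangent vector is represented by a variation $(u,v)$ of the holomorphic structure and the Higgs field. The metric is induced by $2i\int_\Sigma\tr(u^\dagger\wedge u+v\wedge v^\dagger)$, and
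\[
\omega_\C\big((u_1,v_1),(u_2,v_2)\big)=2i\int_\Sigma\tr(v_2\wedge u_1-v_1\wedge u_2)
\]
for any representatives. The circle multiplies $\Phi$ by a phase, so
\[
X=(0,i\Phi),\qquad \omega_\C\big(X,(u,v)\big)=2\int_\Sigma\tr(\Phi\wedge u),\qquad \mu=-\int_\Sigma\tr(\Phi\wedge\Phi^\dagger).
\]

\begin{corollary}\label{cor:energy}
Every holomorphic section $s$ defined near $0$ satisfies $\mathcal E(s)=\frac i{2\pi}\res(s)$.
\end{corollary}

\begin{proof}
Let $s(0)=(m,0)$. After a $\lambda$-independent gauge, a lift $\xi$ of $s$ has the same Higgs pair at $\lambda=0$ as the above lift of $s_m$. Then $\dot s(0)-\dot s_m(0)$ is represented by a pair $(u,v)$ with $u=\xi_1''-\Phi^\dagger$. By \eqref{eq:res},
\[
\res(s)=-\int_\Sigma\tr\big(\Phi\wedge(\xi_1''-\Phi^\dagger)\big)-\int_\Sigma\tr(\Phi\wedge\Phi^\dagger)=-2\pi i\,\mathcal E(s).\qedhere
\]
\end{proof}

\subsection{Other components of real sections}

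We return to a general $M$ and recover \cite[Theorem 3.13]{BeHR}. Let $M'$ be a component of the space of real sections of $Z$ on which the twistor construction of \cite{HKLR} gives a hyper-K\"ahler structure. Tangent vectors $u,v$ at $s\in M'$ are vertical vector fields along $s$, and the K\"ahler forms are defined by
\[
\Omega\big(u(\lambda),v(\lambda)\big)=\Big(\frac1{2i\lambda}\,\omega'_\C+\omega_1'+\frac\lambda{2i}\,\bar\omega_\C'\Big)(u,v).
\]
The circle acts on $Z$ by $a\cdot(m,\lambda)=(a\cdot m,a\lambda)$, with generator $Y$. It acts on $M'$ by $(a\cdot s)(\lambda)=a\cdot s(a^{-1}\lambda)$, with generator $X'$.

\begin{theorem}\label{thm:moment}
The action on $M'$ is rotating, and $\iota_{X'}\omega_1'=i\,d\res$. Hence $dd_2^c(-i\res)=\omega_2'$, so the residue gives a K\"ahler potential for $I_2'$.
\end{theorem}

\begin{proof}
The action on $Z$ preserves $\Omega$. So the action on $M'$ preserves $\omega_1'$ and multiplies $\omega_\C'$ by $a$. Since $d\lambda(Y)=i\lambda$, we have $\iota_YR=0$. The loop $t\mapsto s(\epsilon e^{it})$ has velocity $Y-X'$. For small $\epsilon$ and in a holomorphic frame near $s(0)$, the integral of $\Theta$ over this loop is $2\pi i\res(s)$. Differentiating in a direction $v\in T_sM'$ gives
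\[
2\pi i\,d\res(v)=\int_0^{2\pi}R(v,Y-X')\,dt=\int_0^{2\pi}\Omega(X',v)\,dt=2\pi\,\omega_1'(X',v).
\]
As in \cite[\S3(E)]{HKLR}, it follows that $d_2^c(-i\res)=\iota_{X'}\omega_3'$, whose derivative is $\mathcal L_{X'}\omega_3'=\omega_2'$.
\end{proof}

\section{The energy as a Willmore energy}\label{sec:will}

In this section $n=2$, and families are defined for all $\lambda\in\C^*$.

\subsection{The dual family}

Let $\xi$ be a family on $\Sigma$ with nilpotent Higgs field $\Phi\neq0$. The kernel of $\Phi$ extends across the zeros of $\Phi$ to a $\bar\partial_0$-holomorphic line bundle $L$. Choose a smooth complement $L'$ and put $h=\diag(1,\lambda)$ with respect to $L\oplus L'$. The next lemma and its proof follow \cite[Proposition 4.1]{BeHR}.

\begin{lemma}\label{lem:dual}
The form $\hat\xi=\xi.h$ is a family, and $E(\hat\xi)=E(\xi)-\deg L$.
\end{lemma}

\begin{proof}
With respect to $L\oplus L'$,
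\[
d+\xi=\lambda^{-1}\begin{pmatrix}0&\phi\\0&0\end{pmatrix}+\begin{pmatrix}\nabla^L&\alpha\\ \beta&*\end{pmatrix}+\lambda\begin{pmatrix}*&*\\ \psi&*\end{pmatrix}+\dots,
\]
where $\beta''=0$ because $L$ is holomorphic. The gauge $h$ multiplies upper right entries by $\lambda$ and lower left entries by $\lambda^{-1}$. So $\hat\xi$ is a family, and the integrands of $E(\xi)$ and $E(\hat\xi)$ are $\phi\wedge\psi$ and $\beta\wedge\alpha$. The upper left entry of the $\lambda^0$-term of the flatness equation reads $\beta\wedge\alpha=\phi\wedge\psi+F^{\nabla^L}$. Now integrate, using $\deg L=\frac i{2\pi}\int_\Sigma F^{\nabla^L}$.
\end{proof}

\subsection{Negative sections and Willmore surfaces}

For matrix-valued functions and forms, put $b^*(\lambda)=b(-1/\bar\lambda)^\dagger$. Call a family $\xi$ and a gauge $g$ a \emph{real pair} if $\xi.g=-\xi^*$, that is, if
\begin{equation}\label{eq:real}
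dg+\xi g+g\xi^*=0 .
\end{equation}
For any gauge $b$, this equation then also holds for $\big(\xi.b,\ b^{-1}g(b^*)^{-1}\big)$. An irreducible section $s$ is \emph{$\tau$-negative} if a lift $\xi$ belongs to a real pair $(\xi,g)$ with $g=g^*$ and $\det g=1$ \cite{BHR}. The sections considered in \cite{HH} and \cite[Theorem 4.5]{BeHR} are $\tau$-negative and have three further properties. The first two are:
\begin{enumerate}
\item The Higgs field $\Phi\ne0$ is nilpotent, with kernel bundle $L$.
\item Outside a real analytic curve $\gamma\subset\Sigma$ there is a Birkhoff factorisation $g=g_+g_-$. Here $g_+$ and $g_-$ are smooth, and are holomorphic and invertible for $\lambda\neq\infty$ and $\lambda\ne0$ respectively.
\end{enumerate}

To state the third we recall from \cite{HH} how a minimal surface arises near a point outside $\gamma$. Normalise $g_+|_{\lambda=0}=1$, so that $\det g_+=1$ by Liouville's theorem. The matrix $g_+^{-1}g(g_+^*)^{-1}=g_-(g_+^*)^{-1}$ is $*$-invariant and holomorphic for $\lambda\ne0$, including $\infty$. It is therefore independent of $\lambda$ and hermitian. Having determinant $1$, it is definite. After multiplying $g_+$ on the right by a local $\lambda$-independent $\SL(2,\C)$-gauge, we may thus assume
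\begin{equation}\label{eq:gplus}
g=\pm g_+g_+^*,\qquad g_+|_{\lambda=0}\,e_1\in L,
\end{equation}
where $e_1$ is the first basis vector of $\C^2$. Then $\zeta=\xi.g_+$ satisfies $\zeta^*=-\zeta$, which forces
\[
\zeta=\begin{pmatrix}a&\lambda^{-1}\phi-\bar\beta\\ \beta+\lambda\bar\phi&-a\end{pmatrix}
\]
with $a$ imaginary and $\phi,\beta$ of type $(1,0)$.

Let $\mathcal H\cong\R^{3,1}$ be the space of hermitian $2\times2$ matrices, with the quadratic form $-\det$. The conformal $3$-sphere is the projectivised cone $\{[x,t]:\det x=t^2\}$ in $\mathcal H\oplus\R$. The complement of the equator $t=0$ is the hyperboloid $\det x=1$, which consists of two copies of hyperbolic space. The minimal surface defined by $s$ is
\begin{equation}\label{eq:f}
f=\pm FF^\dagger,\qquad\text{where}\quad dF=F\,\zeta|_{\lambda=1},\quad\det F=1 .
\end{equation}
The third property is:
\begin{enumerate}\setcounter{enumi}{2}
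\item There is a M\"obius equivariant Willmore surface $f\colon\tilde\Sigma\to S^3$ which has the form \eqref{eq:f} near each point not lying over $\gamma$.
\end{enumerate}
As in \cite[\S4.2]{BeHR}, branch points are allowed, provided that the mean curvature sphere extends smoothly through them. The Willmore energy of $f$ is
\[
\mathcal W(f)=\int_\Sigma(H^2-K+\bar K)\,dA=\int_\Sigma\tfrac14(\kappa_1-\kappa_2)^2\,dA,
\]
where $\kappa_1,\kappa_2$ are the principal curvatures. The integrand is conformally invariant.

\begin{theorem}\label{thm:will}
Let $s$ be a $\tau$-negative section with properties \textup{(1)--(3)}. Then
\[
\mathcal E(s)=\tfrac1{4\pi}\mathcal W(f)+\deg L .
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\subsection{Continuation of positive gauges}

The following lemma takes the place of any analysis near $\gamma$. The argument for descent is the usual one for the uniqueness of Birkhoff factorisations \cite[Chapter 8]{PS}.

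\begin{lemma}\label{lem:cont}
Let $(\xi,g)$ be a real pair on $\Sigma$, and let $(\eta,N)$ be a real pair on $\tilde\Sigma$ with $N$ independent of $\lambda$. Suppose that on some open disc in $\tilde\Sigma$ there is a positive gauge $G$ with
\begin{equation}\label{eq:G}
\xi.G=\eta,\qquad g=GNG^* .
\end{equation}
Then $\tr(\eta_{-1}\wedge\eta_1)$ descends to $\Sigma$, and $E(\xi)=\frac1{2\pi i}\int_\Sigma\tr(\eta_{-1}\wedge\eta_1)$.
\end{lemma}

\begin{proof}
\emph{Extension.} The equation $dG=G\eta-\xi G$ says that $G$ is a parallel isomorphism between two flat bundles. So $G$ extends to $\tilde\Sigma$, holomorphically in $\lambda\in\C^*$, with $\det G$ depending only on $\lambda$. Both $g$ and $GNG^*$ solve the linear equation \eqref{eq:real}, so \eqref{eq:G} holds on all of $\tilde\Sigma$.

\emph{Positivity.} The forms $\xi''$ and $\eta''$ are holomorphic at $\lambda=0$. By the local existence of holomorphic frames with parameters, every point has a coordinate disc carrying invertible solutions of $\bar\partial P+\xi''P=0$ and $\bar\partial Q+\eta''Q=0$ which are holomorphic in $\lambda$ near $0$. Then $\bar\partial(P^{-1}GQ)=0$, so the Laurent coefficients of $P^{-1}GQ$ in $\lambda$ are holomorphic functions on this disc. If those of negative order vanish on a non-empty open subset, they vanish on the whole disc. As $\tilde\Sigma$ is connected, $G$ is holomorphic at $\lambda=0$ everywhere. Its value $G_0$ there has constant non-zero determinant.

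\emph{Descent.} For a deck transformation $\delta$, put $C=G^{-1}(G\circ\delta)$. This is holomorphic and invertible for $\lambda\in\C$. Since $g\circ\delta=g$, we have $N=C\,(N\circ\delta)\,C^*$, so $C$ is also holomorphic at $\infty$. By Liouville's theorem $C$ is independent of $\lambda$. Hence $B=GG_0^{-1}$ is invariant under deck transformations and defines a positive gauge on $\Sigma$.

The coefficients of $\lambda^{\pm1}$ in $\xi.B=\eta.G_0^{-1}$ are $G_0\,\eta_{\pm1}G_0^{-1}$. The claim now follows from Lemma \ref{lem:inv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:will}}\label{sec:proof}

Round spheres in $S^3$ correspond to spacelike lines in $\mathcal H\oplus\R$. The mean curvature sphere of a minimal surface in hyperbolic space is its totally geodesic tangent plane, and corresponds to the line spanned by $(N,0)$, where $N$ is the unit normal. This line extends smoothly over the simply connected surface $\tilde\Sigma$. So we obtain a smooth map $N\colon\tilde\Sigma\to\mathcal H$ with $\det N=-1$, which is a unit normal of $f$ away from $\gamma$. On $\tilde\Sigma$ define
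\[
\eta=\tfrac12\big((\lambda^{-1}-1)\,\partial N+(\lambda-1)\,\bar\partial N\big)N^{-1}.
\]
This form is trace-free and does not change if $N$ is replaced by $-N$.

We compute near a point not lying over $\gamma$. Put $J=\diag(1,-1)$ and $h_0=\diag(1,\lambda)$. From \eqref{eq:f},
\[
d(FF^\dagger)=2F\begin{pmatrix}0&\phi\\ \bar\phi&0\end{pmatrix}F^\dagger,\qquad
d(FJF^\dagger)=2F\begin{pmatrix}0&\bar\beta\\ \beta&0\end{pmatrix}F^\dagger .
\]
The map $x\mapsto FxF^\dagger$ is an isometry of $\mathcal H$. So the first identity shows that $N=\pm FJF^\dagger$ and $dA=2i\,\phi\wedge\bar\phi$. The second shows that the principal curvatures are $\pm|\beta/\phi|$, and that
\begin{equation}\label{eq:eta}
\eta=F\begin{pmatrix}0&-(\lambda-1)\bar\beta\\(\lambda^{-1}-1)\beta&0\end{pmatrix}F^{-1}
=F\big(\zeta.h_0-\zeta|_{\lambda=1}\big)F^{-1}=\zeta.(h_0F^{-1}).
\end{equation}
Thus, away from $\gamma$ and the branch points, the Willmore integrand is
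\begin{equation}\label{eq:integrand}
2i\,\beta\wedge\bar\beta=-2i\tr(\eta_{-1}\wedge\eta_1).
\end{equation}

Now consider the real pair $\hat\xi=\xi.h$, $\hat g=h^{-1}g(h^*)^{-1}$ on $\Sigma$, and the local gauge
\[
G=h^{-1}g_+h_0F^{-1}.
\]
By \eqref{eq:gplus}, the value of $g_+h_0$ at $\lambda=0$ has image $L$, so $G$ has no pole. As $\det G=1$, it is positive. Equations \eqref{eq:eta} and \eqref{eq:gplus}, together with $h_0Jh_0^*=1$, give
\[
\hat\xi.G=\eta,\qquad \hat g=\pm GNG^* .
\]
In particular, $\eta$ is flat and $(\eta,N)$ satisfies \eqref{eq:real} away from $\gamma$, hence everywhere by continuity.

Fix one disc on which $G$ is defined, and replace $N$ by $-N$ if necessary so that the sign there is $+$. Then Lemma \ref{lem:cont} applies to $(\hat\xi,\hat g)$ and $(\eta,N)$. Since $\gamma$ has measure zero, Lemma \ref{lem:dual} and \eqref{eq:integrand} give
\[
\mathcal E(s)-\deg L=E(\hat\xi)=\frac1{2\pi i}\int_\Sigma\tr(\eta_{-1}\wedge\eta_1)=\frac1{4\pi}\mathcal W(f).
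\]
This proves the theorem. \qed

\begin{remark}
We used only that $\gamma$ is closed and has measure zero. It may be singular or contain branch points of $f$. It may also be empty, which covers twistor lines with non-zero nilpotent Higgs field \cite[Proposition 4.4]{BeHR}.
\end{remark}

\end{document}
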